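\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}

\title{On semigroups all of whose proper subsemigroups are nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a nil semigroup which is not nilpotent although all its
proper subsemigroups are. This answers a question which goes back to
Shevrin (1961). More generally, we show that every countable nilpotent
semigroup embeds into such a semigroup. These semigroups coincide with
their radicals and have no maximal nilpotent subsemigroups. The proof
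uses small cancellation over hyperbolic groups, carried out on an
infinite descending sequence of scales.
\end{abstract}

\section{Introduction}\label{s1}

A semigroup $S$ with zero is called {\em nil} if every element has a
power equal to $0$, and {\em nilpotent} if $S^k=0$ for some $k$. For
finite semigroups the two notions agree. In that case every nilpotent
subsemigroup lies in a maximal one, and the {\em radical} $R(S)$, that
is the union of all nilpotent ideals, is nilpotent. Starting from these
facts, Ganyushkin and Mazorchuk \cite{GM} classified the maximal
nilpotent subsemigroups for a large class of finite semigroups. They
also gave examples \cite[Sections~2 and~3]{GM} of infinite semigroups
which are nil, or even equal to their radical, without being nilpotent.

In those examples one can always pass to a smaller subsemigroup which
is still not nilpotent. Is this possible in general? Let us call a nil
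semigroup {\em minimal non-nilpotent} if it is not nilpotent while all
its proper subsemigroups are nilpotent. The question whether such
semigroups exist goes back to Shevrin \cite{Sh} and is known as
Shevrin's problem. There are no finitely generated examples and no
commutative ones (see \cite{Sh}). As far as we know, the general case
has remained open. Infinitely generated groups with the analogous
property were found by Heineken and Mohamed \cite{HM}. Their groups are
metabelian, whereas a minimal non-nilpotent semigroup must satisfy
$S=S^2$.

In the present paper we solve Shevrin's problem. We prove that
{\em minimal non-nilpotent semigroups exist, and every countable
nilpotent semigroup embeds into one of them} (Theorem~\ref{main}).
Since all minimal non-nilpotent semigroups are countable, this also
determines exactly which semigroups occur as their proper
subsemigroups.

The idea is as follows. We take generators $c_1,c_2,\dots$ whose lengths
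are positive real numbers tending to $0$, and we declare all long words
to be zero. A non-nilpotent subsemigroup must then contain arbitrarily
short words. We impose relations of the form $c_j=R(s,t,u)$, for
suitable triples of short words $s,t,u$, so that any collection of
arbitrarily short words generates every $c_j$. The difficulty is to show
that the result is not zero. There are infinitely many relations at each
scale, there is no smallest scale, and the words $s,t,u$ may contain
arbitrary parts of smaller relators. We work in the group with the same
relations, keep finitely many generators, and prove that the relations
almost preserve the lengths of positive words. The estimates do not
depend on the number of generators kept.

Forcing generation by long relations is an idea from the constructions
of Olshanskii \cite{Ol} and Shelah \cite{She}. Iterated small
cancellation with uniform constants comes from the theory of Burnside
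groups, see \cite{Ol,DG,Co}. We use the projection inequalities of
\cite{BBF}, and our proof of Proposition~\ref{green} is an adaptation of
the windmill argument of \cite{DGO,CMM,BD}. The ingredients specific to
our problem are the control of positive words at all scales, the rigid
words of Section~\ref{s4}, and the form of the relations.

Section~\ref{s2} contains notation and standard facts on hyperbolic
spaces. In Section~\ref{s3} we study what happens when a family of
positive words of about the same length is identified to one element.
In Section~\ref{s4} we find words which cannot overlap their own small
shifts. In Section~\ref{s5} we write down the relations and run the
induction over the scales. Section~\ref{s6} contains the main theorem,
and Section~\ref{s7} its consequences.

\section{Notation and preliminaries}\label{s2}

Let $G$ be a group generated by a finite alphabet in which every letter
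has a positive real length. We regard the Cayley graph $X$ as a geodesic
metric space with oriented edges of these lengths. Its vertices are the
elements of $G$, and $G$ acts freely on $X$ from the left. We write
$|x-y|$ for the distance and $[x,y]$ for a geodesic.

A {\em path} is a finite concatenation of segments of edges. Its length
is denoted by $|\gamma|$. Its {\em degree} $\deg\gamma$ is the length
travelled along the orientation minus the length travelled against it.
A path is {\em positive} if $\deg\gamma=|\gamma|$. A {\em positive word}
is a non-empty word without inverse letters. Its length is the sum of
the lengths of its letters.

We call $X$ {\em $\varepsilon$-balanced} if
$|\deg\gamma|\leq\varepsilon|\gamma|$ for every closed path $\gamma$.

\begin{lemma}\label{bal}
If $X$ is $\varepsilon$-balanced and $\gamma$ is a path from $x$ to $y$,
then
\[
|x-y|\geq|\deg\gamma|-2\varepsilon|\gamma|.
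\]
In particular, $|x-y|\geq(1-2\varepsilon)|\gamma|$ if $\gamma$ is
positive.
\end{lemma}

\begin{proof}
Closing $\gamma$ by a geodesic gives a closed path of length at most
$2|\gamma|$, whose degree differs from $\deg\gamma$ by at most $|x-y|$.
\end{proof}

Below $\varepsilon$ is always small. Hence positive paths are injective,
and no positive word equals $1$ in $G$.

The symbol $O(\theta)$ stands for a quantity bounded by an absolute
multiple of $\theta$. If it occurs in a hypothesis, the constants in the
conclusion may depend on the constant in the hypothesis. We will use the
following standard properties of a $\theta$-hyperbolic space $X$, see
\cite{CDP} and \cite[Chapter~III.H]{BH}. Here $\gamma$ is a path from
$x$ to $y$.

\begin{enumerate}
\item[(F1)] If every subpath of $\gamma$ is at most twice as long as the
distance between its ends, then $\gamma$ is at Hausdorff distance
$O(\theta)$ from $[x,y]$ and is $O(\theta)$-quasiconvex. By
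Lemma~\ref{bal}, this will apply to all positive paths.

\item[(F2)] Let $L/\theta$ be sufficiently large. Assume that every
subpath of $\gamma$ of length at most $L$ exceeds the distance between
its ends by $O(\theta)$. Then $\gamma$ is at Hausdorff distance
$O(\theta)$ from $[x,y]$, and
$|x-y|\geq|\gamma|-O(\theta)(1+|\gamma|/L)$.

\item[(F3)] Let $|x-x'|,|y-y'|\leq\rho$. Parametrize $[x,y]$ and
$[x',y']$ by length. After a suitable shift of the parameter they are
$O(\theta)$-close at all times, except within distance $O(\rho+\theta)$
of their ends.

\item[(F4)] Let $Y$ be closed and $O(\theta)$-quasiconvex. Denote by
$\pi_Y(x)$ the set of points of $Y$ nearest to $x$, and put
\[
d_Y(A,B)=\diam\bigl(\pi_Y(A)\cup\pi_Y(B)\bigr)
\]
for points or subsets $A,B$. Then $d_Y$ satisfies the triangle
inequality, and $d_Y(x,y)\leq|x-y|+O(\theta)$. If $x',y'$ are
$O(\theta)$-close to $[x,y]$, then $d_Y(x',y')\leq d_Y(x,y)+O(\theta)$.
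If $d_Y(x,y)$ exceeds a suitable multiple of $\theta$, then $[x,y]$
passes $O(\theta)$-close first to $\pi_Y(x)$ and then to $\pi_Y(y)$, and
stays $O(\theta)$-close to $Y$ in between.
\end{enumerate}

We also need a criterion for hyperbolicity.

\begin{enumerate}
\item[(F5)] Let $\lambda,\delta>0$. Assume that every closed path of
length greater than $10\delta$ in a Cayley graph has a subpath of length
at most $3\delta$ which exceeds the distance between its ends by at
least $\lambda\delta$. Then the graph is $C\delta$-hyperbolic, where $C$
depends only on $\lambda$.
\end{enumerate}

Indeed, repeated shortening cuts a closed path of length $\ell$ into at
most $1+\ell/(\lambda\delta)$ closed paths of length at most $10\delta$.
After rescaling to $\delta=1$, this is a coarse linear isoperimetric
inequality. By Gromov's theorem \cite[Theorem~III.H.2.9]{BH}, such an
inequality implies hyperbolicity, with a constant depending only on the
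constants in the inequality.

\section{One step of small cancellation}\label{s3}

In this and the next section we fix $G$ and $X$ as above, a finite
non-empty set $\mathcal{R}$ of positive words, and numbers
$\delta,\theta>0$ such that $\delta/\theta$ exceeds a sufficiently large
absolute constant. A length will be called {\em large} if it exceeds a
suitable absolute multiple of $\theta$. A {\em strand} is a path in $X$
labelled by a word from $\mathcal{R}$. We assume the following:
\begin{enumerate}[(I)]
\item $X$ is $\theta$-hyperbolic and $(\theta/\delta)$-balanced;
\item $\delta-\theta\leq|R|\leq\delta+\theta$ for all $R\in\mathcal{R}$;
\item any two strands $P,P'$ with $\diam\pi_P(P')>20\theta$ have the
same initial vertex and the same terminal vertex.
\end{enumerate}

Let $H$ be the subgroup of $G$ generated by all $R_1R_2^{-1}$, where
$R_1,R_2\in\mathcal{R}$, and let $N$ be its normal closure. Thus
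$\bar G=G/N$ is obtained by making all words from $\mathcal{R}$ equal.
Its Cayley graph is $\bar X=X/N$, and a bar denotes the image in
$\bar X$. We may discard words from $\mathcal{R}$ so that the remaining
ones represent different elements of $G$. Then (III) says that
$\diam\pi_P(P')\leq20\theta$ for different strands.

The {\em cell} $Y$ of a coset $gH$ is the union of all strands which
start in $gH$. We regard cells of different cosets as different, so the
stabilizer of $Y$ is $H_Y=gHg^{-1}$. The vertex $\bar g$ of $\bar X$ is
the {\em anchor} of $Y$. Every ball meets only finitely many cells.

Let $\Theta$ be the graph with two vertices and, for each
$R\in\mathcal{R}$, one edge of length $|R|$ from the first vertex to the
second. Its universal cover maps onto the cell of $H$, equivariantly
with respect to the epimorphism $\pi_1(\Theta)\to H$. The images of the
geodesics of this tree, and their translates, will be called
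{\em zigzags}. Let the height $\hgt$ grow affinely from $0$ to $\delta$
along each edge of $\Theta$. Then the ends $p,q$ of a zigzag $\zeta$
have heights, and
\begin{equation}\label{height}
\deg\zeta=\hgt(q)-\hgt(p)+O(\theta|\zeta|/\delta).
\end{equation}
The image of a cell in $\bar X$ is an image of $\Theta$. It contains the
anchor and has diameter at most $\delta+\theta$.

\begin{lemma}\label{cells}
Let $Y$ and $Z$ be different cells.
\begin{enumerate}[(a)]
\item A zigzag $\zeta$ from $p$ to $q$ is at Hausdorff distance
$O(\theta)$ from $[p,q]$, and
$|p-q|\geq|\zeta|-O(\theta)(1+|\zeta|/\delta)$. In particular, $Y$ is
$O(\theta)$-quasiconvex.
\item $|p-hp|\geq2\delta-O(\theta)$ for all $p\in Y$ and
$1\neq h\in H_Y$.
\item $\diam\pi_Y(Z)=O(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{bal}, subpaths of strands are geodesic up to an additive
error $O(\theta)$. A subpath of $\zeta$ of length at most $\delta/2$
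lies in one strand, or in two different strands with a common end. In
the latter case the Gromov product at the common end is $O(\theta)$ by
(F1) and (III). Hence (a) follows from (F2).

A non-trivial deck transformation of the universal cover of $\Theta$
moves every point by at least $2\delta-2\theta$. So (b) follows from
(a).

Let $z,z'\in Z$, and let $D=d_Y(z,z')$ be large. By (F4) and (a), a
segment of $[z,z']$ of length $D-O(\theta)$ is $O(\theta)$-close both to
a zigzag of $Y$ and to a zigzag of $Z$. A part of it of length
$\frac13\min(D,\delta/2)-O(\theta)$ is $O(\theta)$-close to a single
strand of each zigzag. These two strands start in different cosets.
Hence (III) gives $D=O(\theta)$.
\end{proof}

\begin{lemma}\label{pos}
Let $x,y\in X$, and let $Y$ be a cell.
\begin{enumerate}[(a)]
\item If $|x-y|=|\bar x-\bar y|$, or if there is a positive path from
$x$ to $y$, then $d_Y(x,y)\leq\delta+O(\theta)$.
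\item If a path from $x$ to $y$ is labelled by a power of a positive
word $t$ with $|t|\leq\theta$, then $d_Y(x,y)=O(\theta)$.
\item Assume that there is a positive path from $x$ to $y$, and that
$d_Y(x,y)$ and $d_Z(x,y)$ are at least $0.75\,\delta$ for different
cells $Y,Z$. Then the anchors of $Y$ and $Z$ are joined in $\bar X$ by
a path $\beta$ with $|\beta|\geq\delta/2$ and
$|\deg\beta|\geq|\beta|/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $D=d_Y(x,y)$ is large. Take $p\in\pi_Y(x)$ and
$q\in\pi_Y(y)$. If $[x,y]$ maps to a geodesic of $\bar X$, then (F4)
gives $D\leq|\bar p-\bar q|+O(\theta)\leq\delta+O(\theta)$.

Let $P$ be a positive path from $x$ to $y$. By (F1) and (F4), it has a
subpath $Q_Y$ which starts $O(\theta)$-close to $p$, ends
$O(\theta)$-close to $q$, and stays $O(\theta)$-close to $Y$. Compare
$Q_Y$ with a zigzag from $p$ to $q$. Both have length $O(D)$, so (I) and
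\eqref{height} give
\[
D-O(\theta)\leq\deg Q_Y\leq\hgt(q)-\hgt(p)+O(\theta)(1+D/\delta).
\]
Heights lie in $[0,\delta]$, and (a) follows.

If $D\geq0.75\,\delta$, the same inequality gives
$\hgt(p)\leq0.25\,\delta+O(\theta)$. So the image of the initial point of
$Q_Y$ is joined to the anchor of $Y$ by a path of length at most
$0.26\,\delta$. The same holds for $Z$. By Lemma~\ref{cells}(c), the
common part of $Q_Y$ and $Q_Z$ has length $O(\theta)$. Hence their
initial points bound a subpath of $P$ of length $\ell\geq0.74\,\delta$.
Together these three paths form a path $\beta$ with
$\ell\leq|\beta|\leq\ell+0.52\,\delta$ and
$|\deg\beta|\geq\ell-0.52\,\delta$. This proves (c).

In the situation of (b), the element $g=xtx^{-1}\neq1$ moves every point
of $P$ by at most $\theta$. It therefore moves $p$ and $q$ by
$O(\theta)$. By Lemma~\ref{cells}(b) we have $gY\neq Y$. As $p$ and $q$
are $O(\theta)$-close to $gY$, Lemma~\ref{cells}(c) gives
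$|p-q|=O(\theta)$.
\end{proof}

\begin{lemma}\label{proj}
There is $\tau=O(\theta)$ with the following properties. Here $Y,Z$ are
different cells, and $A$ is a point or a cell.
\begin{enumerate}[(a)]
\item If $A\neq Y$, then $d_Y(A,A)\leq\tau$.
\item If $A\neq Y,Z$ and $d_Y(A,Z)>\tau$, then $d_Z(A,Y)\leq\tau$. If,
moreover, $A$ is a point, then it is strictly closer to $Y$ than to $Z$.
\item For $x,y\in X$, only finitely many cells $Y$ satisfy
$d_Y(x,y)>\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (c) follow from (F4) and Lemma~\ref{cells}(c). By the
latter it is also enough to prove (b) for a point $A=x$. Take
$z\in\pi_Z(x)$ and $p\in\pi_Y(x)$. If $d_Y(x,Z)$ is large, then so is
$d_Y(x,z)$. Hence $[x,z]$ passes $O(\theta)$-close to $p$, and after
that it continues for a large distance. This gives $|x-p|<|x-z|$. Since
$z$ is a nearest point of $Z$ for every point of $[x,z]$, we also get
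$d_Z(x,p)=O(\theta)$. Therefore $d_Z(x,Y)=O(\theta)$.
\end{proof}

The next statement is a version of Greendlinger's lemma. We need the
precise leading term $2\delta$ in it, so we include a proof.

\begin{proposition}\label{green}
Let $x\in X$ and $1\neq n\in N$. Then there are a cell $Y$ and
$1\neq h\in H_Y$ such that $d_Y(hx,nx)\leq9\tau$. In particular,
$d_Y(x,nx)\geq2\delta-O(\theta)$.
\end{proposition}

\begin{proof}
The second claim follows from the first and Lemma~\ref{cells}(b).

For a set $\mathcal{W}$ of cells, let $N_{\mathcal{W}}$ be the group
generated by all $H_Y$, $Y\in\mathcal{W}$, and put
$\mathcal{W}^*=\mathcal{W}\cup N_{\mathcal{W}}x$. This is a set of cells
and points. Call $\mathcal{W}$ a {\em windmill} if
\begin{enumerate}
\item[(W1)] $\mathcal{W}$ is $N_{\mathcal{W}}$-invariant;
\item[(W2)] $d_Z(A,B)\leq6\tau$ for all cells $Z\notin\mathcal{W}$ and
all $A,B\in\mathcal{W}^*$;
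\item[(W3)] the proposition holds for all $1\neq n\in N_{\mathcal{W}}$.
\end{enumerate}
The empty set is a windmill, and so is the union of a chain of
windmills. Let $\mathcal{W}$ be a maximal windmill. It is enough to show
that it contains all cells. Assume that it does not.

Let $\mathcal{A}$ consist of those cells $Y\notin\mathcal{W}$ such that
for every cell $Z\notin\mathcal{W}\cup\{Y\}$ there is
$A\in\mathcal{W}^*$ with $d_Z(A,Y)\leq\tau$. This set is
$N_{\mathcal{W}}$-invariant. By Lemma~\ref{proj}(b), it contains any
cell outside $\mathcal{W}$ which is nearest to $x$, so it is not empty.
It also contains every $Y\notin\mathcal{W}$ such that $d_Y(A,B)>2\tau$
for some $A,B\in\mathcal{W}^*$. Indeed, for any $Z$ as above one of
$d_Y(A,Z)$, $d_Y(B,Z)$ then exceeds $\tau$, and Lemma~\ref{proj}(b)
applies. Put $\mathcal{V}=\mathcal{W}^*\cup\mathcal{A}$. For
$A,B\in\mathcal{V}\setminus\{Z\}$ we obtain
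\begin{equation}\label{wind}
d_Z(A,B)\leq
\begin{cases}
4\tau,&\text{if $Z\notin\mathcal{W}\cup\mathcal{A}$},\\
8\tau,&\text{if $Z\in\mathcal{A}$}.
\end{cases}
\end{equation}
Let $N'=N_{\mathcal{W}\cup\mathcal{A}}$ and
$\mathcal{W}'=N'(\mathcal{W}\cup\mathcal{A})$. Then
$N_{\mathcal{W}'}=N'$ and $(\mathcal{W}')^*=N'\mathcal{V}$. We will show
that $\mathcal{W}'$ is a windmill, which contradicts maximality.
Condition (W1) is clear.

Every element of $N'$ can be written as $h_1\cdots h_kn_0$, where
$n_0\in N_{\mathcal{W}}$, $1\neq h_i\in H_{Y_i}$, $Y_i\in\mathcal{A}$
and $Y_i\neq Y_{i+1}$. Consider such a sequence with $k\geq1$, together
with $Y_0,Y_{k+1}\in\mathcal{V}$ such that $Y_0\neq Y_1$ and
$Y_{k+1}\neq Y_k$. Put
\[
V_0=Y_0,\qquad V_i=h_1\cdots h_{i-1}Y_i\quad(1\leq i\leq k+1).
\]
The pair $(V_i,V_{i+1})$ is the translate of $(Y_i,Y_{i+1})$ by
$h_1\cdots h_i$. For $1\leq i\leq k$, Lemma~\ref{cells}(b) and
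\eqref{wind} give
\[
d_{V_i}(V_{i-1},V_{i+1})=d_{Y_i}(Y_{i-1},h_iY_{i+1})
\geq2\delta-O(\theta).
\]
We claim that for $1\leq i\leq k$ the cell $V_i$ differs from $V_0$ and
$V_{k+1}$, and
\begin{equation}\label{canoe}
d_{V_i}(V_0,V_{i-1})\leq\tau,\qquad d_{V_i}(V_{i+1},V_{k+1})\leq\tau.
\end{equation}
The assertions about $V_0$ are clear for $i=1$. If they hold for some
$i<k$, then $d_{V_i}(V_0,V_{i+1})>\tau$, and Lemma~\ref{proj} gives them
for $i+1$. The assertions about $V_{k+1}$ are symmetric. In particular,
$d_{V_i}(V_0,V_{k+1})>2\tau$.

To check (W2), let $Z\notin\mathcal{W}'$. Up to translation by $N'$, any
pair of elements of $N'\mathcal{V}$ either lies in $\mathcal{V}$ or has
the form $(V_0,V_{k+1})$ as above; to see this, take $k$ minimal. In the
first case we use \eqref{wind}. In the second case, for each
$1\leq i\leq k$ one of $d_{V_i}(V_0,Z)$, $d_{V_i}(V_{k+1},Z)$ exceeds
$\tau$. Hence $d_Z(V_0,V_i)\leq\tau$ or $d_Z(V_i,V_{k+1})\leq\tau$. Let
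$i\in\{0,\dots,k\}$ be maximal with $d_Z(V_0,V_i)\leq\tau$. Then
$d_Z(V_{i+1},V_{k+1})\leq\tau$, while $d_Z(V_i,V_{i+1})\leq4\tau$ by
\eqref{wind}. Thus $d_Z(V_0,V_{k+1})\leq6\tau$.

To check (W3), let $n=h_1\cdots h_kn_0$ with $k\geq1$. Take $Y_0=x$ and
$Y_{k+1}=n_0x$. By \eqref{wind} and \eqref{canoe},
\[
d_{Y_1}(h_1x,nx)\leq d_{Y_1}(x,Y_2)+d_{V_1}(V_2,V_{k+1})\leq9\tau.
\qedhere
\]
\end{proof}

\begin{proposition}\label{quot}
There is an absolute constant $C_0$ such that $\bar X$ is
$C_0\delta$-hyperbolic and $(C_0\theta/\delta)$-balanced.
\end{proposition}

\begin{proof}
Let $\bar\gamma$ be a closed path in $\bar X$. It lifts to a path
$\gamma$ from some $x$ to $nx$, where $n\in N$.

First we show that $|\gamma|\leq10\delta$ implies
$\deg\gamma=O(\theta)$. For $n=1$ this follows from (I). Otherwise take
$Y$ and $h$ from Proposition~\ref{green}, and let $p\in\pi_Y(x)$. By
(F4) and Lemma~\ref{cells}(b),
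\[
|x-p|+|hp-nx|\leq|x-nx|-2\delta+O(\theta).
\]
There is a zigzag from $p$ to $hp$ whose ends have the same height. It
has length $O(\delta)$, and hence degree $O(\theta)$. By (I), the degree
of $\gamma$ therefore differs by $O(\theta)$ from that of the path
$[x,p]$ followed by $h^{-1}[hp,nx]$. The latter path joins $x$ to
$h^{-1}nx$ and has length at most $|\gamma|-\delta$. After at most ten
such steps we arrive at the case $n=1$.

Next we verify the hypothesis of (F5) for a small absolute constant
$\lambda$. We may assume $\theta\leq\lambda\delta$. Suppose that
$|\gamma|>10\delta$ and that $\bar\gamma$ has no subpath as in (F5).
Then neither does $\gamma$, so (F2) applies to $\gamma$ and its
subpaths, with $L=3\delta$ and with $\lambda\delta$ in place of
$\theta$. Hence $n\neq1$, and $\gamma$ is at Hausdorff distance
$O(\lambda\delta)$ from $[x,nx]$. By Proposition~\ref{green}, a segment
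of $[x,nx]$ of length $1.9\,\delta$ is $O(\theta)$-close to a cell. If
$\lambda$ is small enough, the corresponding subpath of $\gamma$ has
length between $1.8\,\delta$ and $3\delta$, and the images of its ends
are at distance at most $1.1\,\delta$. This is a contradiction. Thus
(F5) gives the hyperbolicity.

Finally, if $|\gamma|<\delta$, then $n=1$ by Proposition~\ref{green},
and (I) bounds $\deg\gamma$. If $|\gamma|\geq\delta$, repeated
shortening cuts $\bar\gamma$ into $O(|\gamma|/\delta)$ closed paths of
length at most $10\delta$. Their degrees are $O(\theta)$ and add up to
$\deg\bar\gamma$.
\end{proof}

The last statement of this section plays the role of the ladder diagrams
of classical small cancellation theory.

\begin{lemma}\label{ladder}
Let $x,y\in X$ and $y'\in Ny$. Assume that $d_Y(x,y)$ and $d_Y(x,y')$
are at most $1.01\,\delta$ for all cells $Y$. If
$d_Z(x,y)\geq0.85\,\delta$, then $d_{Z'}(x,y')\geq0.8\,\delta$ for some
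cell $Z'$ with the same anchor as $Z$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $p,q\in X$, and let $A$ be either the
point $p$ or a cell with $d_A(p,q)>2\tau$. Then for every cell
$Y\neq A$,
\begin{equation}\label{star}
d_Y(A,q)>\tau\quad\Longrightarrow\quad|d_Y(A,q)-d_Y(p,q)|\leq\tau.
\end{equation}
Indeed, if $A$ is a cell, Lemma~\ref{proj}(b) gives in turn
$d_A(q,Y)\leq\tau$, $d_A(p,Y)>\tau$ and $d_Y(p,A)\leq\tau$. It also
shows that in this case $Y$ is strictly farther from $p$ than $A$ is.

Assume that the lemma is false. Then $d_Z(nx,ny')<0.8\,\delta$ for all
$n\in N$. Call a pair $(A,n)$ {\em admissible} if $n\in N$, $A\neq Z$ is
a cell, and
\[
d_A(x,y)>2\tau,\quad d_A(nx,ny')>2\tau,\quad
d_A(y,ny')\leq\delta,\quad d_Z(A,y)>\tau.
\]
If admissible pairs exist, choose one with $A$ farthest from $x$, using
Lemma~\ref{proj}(c). Otherwise put $(A,n)=(x,1)$. In both cases
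\eqref{star} applies to $(p,q)=(x,y)$ and to $(p,q)=(nx,ny')$. It gives
$d_Z(A,y)\geq0.85\,\delta-\tau$ and $d_Z(A,ny')\leq0.8\,\delta+\tau$.
Hence
\begin{equation}\label{far}
d_Z(y,ny')>2\tau.
\end{equation}

In particular, $ny'\neq y$. By Proposition~\ref{green}, there are a cell
$Y$ and $h\in H_Y$ with $d_Y(hy,ny')\leq9\tau$ and
$d_Y(y,ny')\geq2\delta-O(\theta)$. Clearly $Y\neq A$. By \eqref{star},
both $d_Y(A,y)$ and $d_Y(A,ny')$ are at most $1.01\,\delta+\tau$, so
both are at least $0.95\,\delta$. By \eqref{star} again, $d_Y(x,y)$ and
$d_Y(nx,ny')$ are at least $0.9\,\delta$. Thus $Y\neq Z$.

If $d_Z(Y,y)>\tau$, then $(Y,h^{-1}n)$ is admissible, contrary to the
choice of $A$. Hence $d_Z(Y,y)\leq\tau$. Using Lemma~\ref{proj}(b), we
now get in turn
\[
d_Z(A,Y)>\tau,\quad d_Y(A,Z)\leq\tau,\quad
d_Y(ny',Z)>\tau,\quad d_Z(ny',Y)\leq\tau.
\]
So $d_Z(y,ny')\leq2\tau$, which contradicts \eqref{far}.
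\end{proof}

\section{Rigid words}\label{s4}

We keep the assumptions of Section~\ref{s3}. Let $s,t$ be positive
words with $|t|\leq\theta$. Let $P$ be a path in $X$ from $x$ to $y$
with the label $t^kst^l$, and let $o$ be the vertex at which $s$ begins.
If $d_Y(x,y)$ is large, then by Lemma~\ref{pos}(b) the ends of the
subpath $s$ have a large projection distance in $Y$ as well. By (F4),
there is therefore an absolute constant $K$ such that
\begin{equation}\label{near}
\text{if $d_Y(x,y)$ is large, the anchor of $Y$ is within
$K(|s|+\delta)$ of $\bar o$.}
\end{equation}
Throughout this section $\rho\geq|s|+\delta$, and $g\in\bar G$ is an
element which moves both $\bar x$ and $\bar y$ by at most $\rho$.

\begin{lemma}\label{shift}
There is an absolute constant $C_1$ such that the following holds
whenever $k|t|,l|t|\geq C_1\rho$.
\begin{enumerate}[(a)]
\item If $d_Y(x,y)<0.9\,\delta$ for all cells $Y$, then some preimage of
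$g$ in $G$ moves both $x$ and $y$ by at most $\rho$.
\item If $d_Z(x,y)\geq0.88\,\delta$ and $a$ is the anchor of $Z$, then
$g^{-1}a$ is the anchor of a cell $Y$ with $d_Y(x,y)\geq0.75\,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a preimage $f$ of $g$ with $|x-fx|=|\bar x-g\bar x|$. Choose
$y'\in Nfy$ with $|y-y'|=|\bar y-g\bar y|$. For a cell $Y$ consider the
four numbers
\[
d_Y(x,fx),\qquad d_Y(y,y'),\qquad d_Y(x,y),\qquad d_Y(fx,fy).
\]
Each is at most $\delta+O(\theta)$ by Lemma~\ref{pos}(a). By (F4) and
\eqref{near}, they can be large only if the anchor of $Y$ is within
$O(\rho)$ of $\bar x$, $\bar y$, $\bar o$ and $g\bar o$, respectively.
By Proposition~\ref{quot} and Lemma~\ref{bal}, each of $\bar x,\bar y$
is at distance at least $C_1\rho/2-\rho$ from the other three of these
points. So for a sufficiently big $C_1$, if one of the first two numbers
is large, then the other three are $O(\theta)$.

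In case (a) this gives $d_Y(fy,y')\leq1.8\,\delta+O(\theta)$ for all
$Y$. By Proposition~\ref{green} we have $fy=y'$, and $f$ is the required
preimage.

In case (b) it shows that $d_Y(x,y')$ and $d_Y(x,fy)$ are at most
$1.01\,\delta$ for all $Y$, and that $d_Z(x,y')\geq0.85\,\delta$.
Lemma~\ref{ladder} provides a cell $Z'$ with the anchor $a$ and with
$d_{Z'}(x,fy)\geq0.8\,\delta$. As $a$ is within $K\rho$ of $\bar o$, we
have $d_{Z'}(x,fx)=O(\theta)$. Hence $Y=f^{-1}Z'$ is the required cell.
\end{proof}

\begin{proposition}\label{rigid}
There is an absolute constant $C_2\geq C_1$ with the following property.
If $k|t|,l|t|\geq C_2\rho$ and $d_Z(x,y)\geq0.9\,\delta$ for some cell
$Z$, then $g=1$.
\end{proposition}

\begin{proof}
Assume $g\neq1$, and let $a$ be the anchor of $Z$. Then $g^{-1}a\neq a$.
By Lemma~\ref{shift}(b) and Lemma~\ref{pos}(c), these two vertices are
joined by a path $\beta$ of length $b\geq\delta/2$ with
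$|\deg\beta|\geq b/6$. Concatenating translates of $\beta$ and applying
Lemma~\ref{bal} in $\bar X$, we get
\begin{equation}\label{lox}
|a-g^{-q}a|\geq qb/7\qquad\text{for all }q\geq1.
\end{equation}
By \eqref{near} we have $|a-g^{-1}a|\leq2K\rho$, so $b\leq14K\rho$.
Hence we can choose $q$ with $14K\rho<qb\leq28K\rho$.

Let $x_1,y_1$ be the ends of the subpath of $P$ with the label
$t^{\lceil k/2\rceil}st^{\lceil l/2\rceil}$. Recall that $\bar X$ is
$C_0\delta$-hyperbolic. By (F1), the points $\bar x_1$, $a$ and
$\bar y_1$ are $O(\delta)$-close to $[\bar x,\bar y]$. For a
sufficiently big $C_2$ they are at distance at least $C_2\rho/4$ from
its ends. Apply (F3) to this geodesic and its translate by $g$. We see
that $g$ moves the three points by the same distance, up to $O(\delta)$.
It moves $a$ by at most $b$. Therefore $g^q$ moves $\bar x_1$ and
$\bar y_1$ by at most $O(qb)=O(\rho)$, where the constant does not
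depend on $C_2$.

By Lemma~\ref{pos}(b) we have $d_Z(x_1,y_1)\geq0.88\,\delta$. So for a
sufficiently big $C_2$ we can apply Lemma~\ref{shift}(b) to this subpath
and to $g^q$, with a constant multiple of $\rho$ in place of $\rho$.
Together with \eqref{near}, it shows that $g^{-q}a$ is within
$K(|s|+\delta)\leq K\rho$ of $\bar o$. Thus
$|a-g^{-q}a|\leq2K\rho<qb/7$, contrary to \eqref{lox}.
\end{proof}

\section{The defining relations}\label{s5}

Fix a sufficiently large integer $r_0$, in particular $r_0\geq C_0$. It
is chosen after all other absolute constants. Put $\delta_0=1$, and for
$j\geq0$ define
\[
\theta_j=\delta_j/r_j,\qquad\kappa_j=\theta_j/r_j,\qquad
\delta_{j+1}=\kappa_j/r_j,\qquad r_{j+1}=r_j^2.
\]
Our alphabet is $c_1,c_2,\dots$, where $c_j$ has length $\delta_j$.

A {\em seed of level} $j\geq0$ is a pair $(s,t)$ of positive words such
that
\[
|s|\leq\delta_{j+1}\quad\text{and}\quad|t|\leq\theta_m,
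\quad\text{where $c_m$ is the first letter of $s$.}
\]
Note that $m>j$. There are countably many triples $(j,s,t)$ of this
kind. We assign to them pairwise different integer powers
$\sigma(j,s,t)$ of $10$ in such a way that
$2\sigma(j,s,t)\leq\delta_{j+1}$.

Given a seed of level $j$, put $w=t^kst^{2k}$, where $k$ is maximal
subject to $|w|\leq\theta_j$. Let $u$ be any positive word with
\begin{equation}\label{code}
\sigma(j,s,t)\leq|u|\leq2\sigma(j,s,t).
\end{equation}
The word
\[
R=(wu)(wu^2)\cdots(wu^{r_j})
\]
will be called a {\em special word of level $j$ with the seed $(s,t)$}.
Its factors $wu^i$ are the {\em blocks}. The purpose of \eqref{code} is
that the approximate length of $u$ determines the seed exactly. The
length of each block differs from $\theta_j$ by at most $\kappa_j$, so
$|R|$ differs from $\delta_j$ by at most $\theta_j$. All letters of $R$
have indices greater than $j$.

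For the rest of this section we fix $M\geq1$ and use only the letters
$c_1,\dots,c_M$. For $1\leq j\leq M$, let $\mathcal{R}_j$ be the finite
set which consists of $c_j$ and all special words of level $j$ in these
letters. For $1\leq j\leq M+1$ put
\[
G_j=\langle c_1,\dots,c_M\mid c_i=R\ \ (j\leq i\leq M,\
R\in\mathcal{R}_i)\rangle,
\]
and let $X_j$ be the Cayley graph of $G_j$. The group $G_{M+1}$ is free,
so $X_{M+1}$ is $0$-hyperbolic and $0$-balanced.

Call a level $j$, $1\leq j\leq M$, {\em good} if $G=G_{j+1}$,
$\mathcal{R}=\mathcal{R}_j$, $\delta=\delta_j$ and $\theta=\theta_j$
satisfy (I)--(III). In this case $\bar G=G_j$. If $0\leq j\leq M$ and
the levels $j+1,\dots,M$ are good, then Proposition~\ref{quot} and the
choice of the parameters show that
\begin{equation}\label{geom}
\text{$X_{j+1}$ is $\kappa_j$-hyperbolic and $(1/r_j)$-balanced.}
\end{equation}

\begin{lemma}\label{allrigid}
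Let $s,t$ be positive words, let $c_m$ be the first letter of $s$, and
let $|t|\leq\theta_m$. Let $1\leq j\leq m$, and assume that the levels
$j,\dots,m$ are good. Let $\rho\geq|s|+\delta_j$ and
$k|t|,l|t|\geq C_2\rho$. If $g\in G_j$ moves both ends of a path in
$X_j$ with the label $t^kst^l$ by at most $\rho$, then $g=1$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Lift the path to a path in $X_{j+1}$
from $x$ to $y$, and consider the cells of level $j$. Since
$|t|\leq\theta_j$, Section~\ref{s4} applies.

If $d_Z(x,y)\geq0.9\,\delta_j$ for some cell $Z$, then $g=1$ by
Proposition~\ref{rigid}. This always happens for $j=m$. Indeed, in that
case the path contains an edge $c_m$ whose ends lie in one cell $Z$, and
$d_Z(x,y)\geq\delta_m-O(\theta_m)$ by (F1) and (F4).

Otherwise $j<m$. By Lemma~\ref{shift}(a), some preimage of $g$ in
$G_{j+1}$ moves $x$ and $y$ by at most the same $\rho$. This preimage is
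trivial by induction.
\end{proof}

\begin{proposition}\label{overlap}
Let $0\leq j\leq M$, and assume that the levels $j+1,\dots,M$ are good.
Let $P,P'$ be paths in $X_{j+1}$ labelled by special words of level $j$.
If $\diam\pi_P(P')>20\theta_j$, then the two words have the same seed,
and the two paths have the same initial vertex and the same terminal
vertex.
\end{proposition}

\begin{proof}
Write $\theta,\kappa,r$ for $\theta_j,\kappa_j,r_j$. Let $s,t,w,u$ and
$s',t',w',u'$ be the words used for $P$ and $P'$. We will apply
Lemma~\ref{allrigid} in $G_{j+1}$ with $\rho$ a constant multiple of
$\kappa$. This is allowed since $|s|+\delta_{j+1}\leq\kappa$, and
likewise for $s'$.

By \eqref{geom} and Lemma~\ref{bal}, positive paths of length
$O(\theta)$ are geodesic up to an additive error $O(\kappa)$. By (F1)
and (F4), there are subpaths $Q$ of $P$ and $Q'$ of $P'$, both of length
$10\theta$, whose ends are $O(\kappa)$-close. They run in the same
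direction. Otherwise we would get a closed path whose length and degree
are both $20\theta+O(\kappa)$, contrary to \eqref{geom}. Hence $Q$ and
$Q'$, parametrized by length, are $O(\kappa)$-close at all times.

{\bf Step 1: the blocks are aligned.} Up to errors $O(\kappa)$, the
blocks begin in $Q$ at times from some progression
$\alpha+\theta\mathbb{Z}$. The powers of $u$ occur at the same times,
and the copies of $s$ occur at times from
$\alpha+\theta/3+\theta\mathbb{Z}$. Everything else is labelled by
powers of $t$. Define $\alpha'$ in the same way for $Q'$.

Take a copy of $s$ near the middle of $Q$. Extend it to a subpath with
the label $t^{k_0}st^{k_0}$, where
$C\kappa\leq k_0|t|\leq(C+1)\kappa$ and $C$ is a big absolute constant.
Suppose that the corresponding part of $Q'$ lies in a subpath labelled
by a power of $t'$. The conjugate of $t'$ which shifts along that
subpath moves its points by at most $|t'|\leq\kappa$. So it moves the
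ends of our subpath by $O(\kappa)$, with a constant independent of $C$.
By Lemma~\ref{allrigid} it is trivial, which is impossible as $t'$ is
positive.

Thus our copy of $s$ occurs within time $O(\kappa)$ of a copy of $s'$ or
of a power of $u'$. This means that, modulo $\theta$ and up to
$O(\kappa)$, the difference $\alpha'-\alpha$ is $0$ or $\theta/3$. By
symmetry the same is true for $\alpha-\alpha'$. Hence it is $0$.

{\bf Step 2: the elements $u$ and $u'$ are conjugate.} Let
$p_i,p'_i\in G_{j+1}$ be the initial vertices of the $i$-th blocks of
$P$ and $P'$. By Step~1 there is an integer $e$ such that, for three
consecutive values of $i$,
\[
|p_i-p'_{i+e}|=O(\kappa),\qquad|p_iw-p'_{i+e}w'|=O(\kappa).
\]
For $f_i=(p'_{i+e})^{-1}p_i$ this reads
\begin{equation}\label{close}
|f_i-1|=O(\kappa),\qquad|f_iw-w'|=O(\kappa).
\end{equation}
Hence $f_i^{-1}f_{i+1}$ moves the vertices $1$ and $w$ by $O(\kappa)$.
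Since $w=t^kst^{2k}$ and $k|t|\geq r\kappa/4$, Lemma~\ref{allrigid}
shows that the three elements $f_i$ are equal to one element $f$.
Computing $p_{i+1}$ in two ways, we get
\begin{equation}\label{conj}
fwu^i=w'(u')^{i+e}f
\end{equation}
for two consecutive values of $i$. These two equalities imply
$fu=u'f$.

{\bf Step 3: the seeds and the ends coincide.} Apply \eqref{geom} to
closed paths with the labels $fu^qf^{-1}(u')^{-q}$, and let
$q\to\infty$. This gives $\bigl||u|-|u'|\bigr|\leq(|u|+|u'|)/r$. For
different seeds, \eqref{code} makes $|u|$ and $|u'|$ differ by a factor
of at least $5$. So the seeds coincide, and $w=w'$.

Now \eqref{close} and Lemma~\ref{allrigid} give $f=1$. Hence $u=u'$ in
$G_{j+1}$, and \eqref{conj} becomes $u^e=1$. Therefore $e=0$. We have
shown that $p_i=p'_i$ for some $i$, and that the corresponding blocks of
the two words are equal in $G_{j+1}$. It follows that $P$ and $P'$ have
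the same ends.
\end{proof}

\begin{corollary}\label{good}
For every $M$, all levels $1,\dots,M$ are good. The graph $X_1$ is
$\kappa_0$-hyperbolic and $(1/r_0)$-balanced.
\end{corollary}

\begin{proof}
Assume that the levels $j+1,\dots,M$ are good, where $1\leq j\leq M$.
For the level $j$, condition (I) follows from \eqref{geom}, and (II)
holds by construction. For two strands labelled by special words, (III)
is Proposition~\ref{overlap}.

It remains to consider an edge labelled by $c_j$. This letter does not
occur in the relations of $G_{j+1}$, so the edge separates $X_{j+1}$.
It lies on no other strand. Hence any other strand projects to one end
of the edge, and the projection of the edge to that strand is the
projection of this end. The latter has diameter $O(\kappa_j)$. Thus the
level $j$ is good. The last claim is \eqref{geom} for $j=0$.
\end{proof}

\section{Minimal non-nilpotent semigroups}\label{s6}

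We now return to the infinite alphabet. Put
\[
\Gamma=\langle c_1,c_2,\dots\mid c_j=R\text{ for all $j\geq1$ and all
special words $R$ of level $j$}\rangle,
\]
and let $\Pi$ be the subsemigroup of the group $\Gamma$ generated by
$c_1,c_2,\dots$. An equality of two words in $\Gamma$ follows from
finitely many relations. Hence it holds in the group $G_1$ of
Section~\ref{s5} for a sufficiently large $M$.

The special words of level $0$ have not been used in the relations.
There are infinitely many seeds of level $0$, for example
$(c_m,c_{m+1})$ for $m\geq1$. For each seed, a suitable power of a short
letter satisfies \eqref{code}. So we can fix special words
$v_1,v_2,\dots$ of level $0$ with pairwise different seeds. Let $F$ be
the subsemigroup of $\Pi$ which they generate.

\begin{lemma}\label{cone}
\begin{enumerate}[(a)]
\item If two positive words $U,V$ are equal in $\Pi$, then
$|U|\leq2|V|$.
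\item If a subsemigroup $T$ of $\Pi$ contains elements represented by
arbitrarily short positive words, then $T=\Pi$. In particular,
$\Pi^2=\Pi$.
\item The semigroup $F$ is free on $v_1,v_2,\dots$. If $U\in F$,
$p,q\in\Pi^1$ and $pUq\in F$, then $p,q\in F^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from Corollary~\ref{good} and Lemma~\ref{bal}.

To prove (b), fix $j\geq1$. Among the positive words which represent
elements of $T$, choose first $s$ and then $t$ so short that $(s,t)$ is
a seed of level $j$. Then choose among them a word of length at most
$\sigma(j,s,t)$. Some power $u$ of this word satisfies \eqref{code}. The
resulting special word is a product of copies of $s,t,u$, and it equals
$c_j$. Hence $c_j\in T$ for all $j$. This applies to $T=\Pi^2$, which
contains all $c_j^2$.

To prove (c), let $U,V$ be non-empty words in $v_1,v_2,\dots$. Let $p,q$
be positive or empty words such that $pUq=V$ in $\Gamma$. For a large
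$M$, the two sides label positive paths in $X_1$ with common ends. By
(F1), these paths are at Hausdorff distance $O(\kappa_0)$.

Consider the subpath given by one factor $v_i$ of $U$. It is at
Hausdorff distance $O(\kappa_0)$ from a subpath of the second path of
length at least $0.9$. A part of the latter of length at least $0.4$
lies in a single factor $v_{i'}$ of $V$. By Proposition~\ref{overlap}
for $j=0$, we have $i=i'$, and the two factors have the same ends in
$X_1$. Positive paths are injective, so consecutive factors of $U$
correspond to consecutive factors of $V$. Thus $V=V_1UV_2$ as a word in
$v_1,v_2,\dots$, where $p=V_1$ and $q=V_2$ in $\Gamma$. This gives the
second claim. For empty $p$ and $q$, the words $V_1$ and $V_2$ must be
empty, which gives the first one.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $A$ be a finite or countable nilpotent semigroup. Then $A$ embeds
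into a countable nil semigroup $S$ such that $S$ is not nilpotent and
every proper subsemigroup of $S$ is nilpotent.
\end{theorem}

\begin{proof}
We may assume $A\neq\{0\}$. Let $A^k=0$. By Lemma~\ref{cone}(c), there
is an epimorphism $\varphi:F\to A$. Put
\[
E=F\setminus\varphi^{-1}(0),\qquad
J=\{z\in\Pi:\Pi^1z\Pi^1\cap E=\varnothing\}.
\]
By Lemma~\ref{cone}(c) we have $\varphi^{-1}(0)\subset J$. So $J$ is a
non-empty ideal of $\Pi$. Let $S$ be the quotient of $\Pi$ by the
congruence generated by $J\times J$ and $\ker\varphi$. The class
containing $J$ is the zero of $S$.

We claim that the class of any $V\in E$ is
$\varphi^{-1}(\varphi(V))$. Consider an elementary transition
$V=pUq\mapsto pU'q$. The pair $(U,U')$ cannot belong to $J\times J$,
since $V\in E$. Hence $U,U'\in F$ and $\varphi(U)=\varphi(U')$. By
Lemma~\ref{cone}(c) we have $p,q\in F^1$. So $pU'q$ lies in $F$ and has
the same image under $\varphi$ as $V$. This proves the claim. It follows
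that the image of $F$ in $S$ is isomorphic to $A$. In particular,
$S\neq\{0\}$. As $S^2=S$ by Lemma~\ref{cone}(b), the semigroup $S$ is
not nilpotent.

Every element of $E$ is a product of fewer than $k$ words $v_i$, so it
is represented by a positive word of length less than $2k$. By
Lemma~\ref{cone}(a), all positive words representing it are shorter than
$4k$. Therefore every positive word of length at least $4k$ represents
an element of $J$, and is zero in $S$. In particular, $S$ is nil.

Finally, let $T$ be a proper subsemigroup of $S$. Its preimage in $\Pi$
is a proper subsemigroup. By Lemma~\ref{cone}(b), there is
$\varepsilon>0$ such that all positive words representing elements of
$T$ have length at least $\varepsilon$. Then $T^n=0$ for every
$n\geq4k/\varepsilon$.
\end{proof}

\section{Consequences}\label{s7}

We first record some elementary properties which all minimal
non-nilpotent semigroups share.

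\begin{lemma}\label{elem}
Let $S$ be minimal non-nilpotent. Then $S$ is countable, $S=S^2=R(S)$,
and $S$ has no maximal nilpotent subsemigroups.
\end{lemma}

\begin{proof}
For every $n$ choose a non-zero product of $n$ elements. All the factors
together generate a countable non-nilpotent subsemigroup, which must be
$S$. The subsemigroup $S^2$ is not nilpotent either, so $S^2=S$.

If $S^1xS^1=S$, then $x\in S^2$ gives $x=axb$ with $a\in S^1$ and
$b\in S$. Hence $x=a^nxb^n=0$ for a large $n$, which is impossible. Thus
all principal ideals are proper, and so they are nilpotent. This gives
$R(S)=S$.

Let $T^m=0$ and $x\notin T$. Put $I=S^1xS^1$. Then $T\cup I$ is a
subsemigroup and $(T\cup I)^m\subset I$. So $T\cup I$ is nilpotent, and
$T$ is not maximal.
\end{proof}

Together with Theorem~\ref{main}, this gives the following two
statements.

\begin{corollary}
A semigroup is isomorphic to a proper subsemigroup of a minimal
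non-nilpotent semigroup if and only if it is nilpotent and at most
countable.
\end{corollary}

\begin{corollary}
There is a non-zero semigroup $S=R(S)$ whose nilpotent subsemigroups are
exactly its proper subsemigroups, and in which no nilpotent subsemigroup
is maximal.
\end{corollary}

There is also a counterpart of Theorem~\ref{main} without zero.

\begin{corollary}
The semigroup $\Pi$ embeds into a group and satisfies $\Pi^2=\Pi$, while
$\bigcap_{n\geq1}T^n=\varnothing$ for every proper subsemigroup $T$ of
$\Pi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{cone}(b), an element of the intersection would be
represented by arbitrarily long positive words. This contradicts
Lemma~\ref{cone}(a).
\end{proof}

\begin{remark}
{\rm
A minimal non-nilpotent semigroup $S$ cannot satisfy an identity
$x^n=0$. Indeed, let $I$ be a proper ideal, and choose a product
$xy\notin I$. The sets $\{z:x\notin S^1z\}$ and $\{z:y\notin zS^1\}$ are
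proper one-sided ideals. Hence they are nilpotent, and they generate a
nilpotent ideal $I'$. For $z\notin I'$ we have $xy\in S^1z^2S^1$, so
$z^2\notin I$. Starting from $I=\{0\}$ and repeating this $n$ times, we
find $z$ with $z^{2^n}\neq0$.
}
\end{remark}

\begin{question}
Can a minimal non-nilpotent semigroup satisfy a non-trivial semigroup
identity?
\end{question}

\end{document}
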